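# Hidden-Meson Dark Matter in the Neutrino Option: Analytic Relic Abundance and a Majorana Coupling Fixed by Neutrino Masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scale-invariant neutrino option in which a QCD-like hidden sector generates the right-handed neutrino mass $m_N=y_M\langle S\rangle$ and its Nambu-Goldstone bosons are the dark matter. Their freeze-in has so far been computed numerically, in the Nambu–Jona-Lasinio model, for one mass ordering and without flavor. We obtain the abundance in closed form from chiral symmetry, including the leading-order thermal production of right-handed neutrinos, their momentum spectrum and their flavor coherence. For heavy dark matter and quasi-degenerate right-handed neutrinos we find $\Omega h^2\propto y_M^4\sum_i m_{\nu_i}^2$, with a two-sided bound on the deviation caused by their partial equilibration. The dark matter mass, the confinement scale, $m_N$ and all unknown seesaw angles cancel, up to logarithms and a known function of one mass ratio. The observed abundance selects $y_M\simeq(2\text{–}3)\times10^{-6}$, and the previously proposed benchmark overproduces dark matter by about ten orders of magnitude. We also solve two further mass orderings. They admit dark matter as light as about 10 GeV, more than six orders of magnitude below the range studied before.

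## I. Introduction

The Standard Model (SM) explains neither neutrino masses nor dark matter (DM), and it takes the electroweak scale as an input. Right-handed neutrinos $N$ connect two of these problems. They give the light neutrinos a seesaw mass [1] and contribute to the Higgs mass term at one loop [2],

$$
m_\nu\simeq\frac{y_\nu^2v_h^2}{2m_N},\qquad |\Delta\mu_H^2|\sim\frac{y_\nu^2m_N^2}{8\pi^2},\qquad v_h=246\ {\rm GeV}. \tag{1}
$$

In the "neutrino option" [3] this loop is the origin of the electroweak scale, which points to $m_N\sim10^7$ GeV. In scale-invariant completions, $m_N$ comes from the vacuum expectation value (VEV) of a singlet $S$ [4].

Aoki, Brdar and Kubo [5] induced this VEV by a hidden chiral condensate. They proposed that the hidden mesons $\phi$ are the DM, produced by freeze-in [6] through $NN\to\phi\phi$. Their numerical analysis uses the Nambu–Jona-Lasinio (NJL) model and assumes $m_\phi>m_S>m_N=5\times10^7$ GeV. It neglects flavor and produces $N$ from the SM by inverse decays alone. Later studies of this type of hidden sector turned to inflaton or scalaron decay [7–9]. To our knowledge, Ref. [5] remains the only calculation of the production from the SM bath.

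Our goal is to solve this production problem analytically. The main result is Eq. (21). It holds for any number of hidden colors and flavors for which chiral symmetry breaks as in QCD, and it fixes the Majorana coupling in terms of the light neutrino masses. Equations (26) and (28) extend the scenario to DM much lighter than $N$.

We build on several known ingredients. Chiral Lagrangians with a singlet-dependent quark mass appear in Refs. [10, 11]. Production through a mediator that is itself out of equilibrium is known as sequential freeze-in [12, 13]. The kinetic equation for $N$ comes from leptogenesis through oscillations [14], and its rate from Ref. [15]. Other links between seesaw parameters and frozen-in DM were found in Refs. [16, 17], and resonant Majoron production from non-thermal $N$ was studied in Ref. [18]. We have not found the cancellation leading to Eq. (21), or the bound (18), in earlier work.

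Section II defines the model and derives the couplings. Section III A solves the kinetic equations, Sec. III B presents the results, and Sec. III C estimates the neglected effects. We conclude in Sec. IV.

## II. The model

The fields are those of Ref. [5]: a real singlet $S$, $n_N\ge2$ Majorana neutrinos $N_i$, and $n_f\geq 2$ vector-like fermions $\psi$ of a confining $SU(n_c)_H$. Their non-gauge interactions are

$$
-\mathcal L\supset yS\bar\psi\psi+\tfrac12y_MS\bar N_iN_i+\big(\bar L\,y_\nu\tilde HP_RN+{\rm h.c.}\big)+\tfrac14\lambda_SS^4+\tfrac12\lambda_{HS}S^2H^\dagger H. \tag{2}
$$

The neutrino option requires $|\lambda_{HS}|v_S^2\lesssim m_h^2$, where $v_S=\langle S\rangle$. We take a common mass $m_N=y_Mv_S$, as appropriate for resonant leptogenesis, which here needs $\Delta m_N/m_N\sim10^{-8}$ [19].

The matrix $y_\nu$ is arbitrary. Define $K=y_\nu^\dagger y_\nu$. The seesaw relation $m_\nu=-v_h^2\,y_\nu y_\nu^T/2m_N$ implies

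$$
{\rm Tr}\,KK^T={\rm Tr}\big[(y_\nu y_\nu^T)(y_\nu y_\nu^T)^\dagger\big]=\frac{4m_N^2\bar m^2}{v_h^4},\qquad \bar m^2\equiv\sum_im_{\nu_i}^2. \tag{3}
$$

Unlike ${\rm Tr}\,K$, this invariant does not depend on the complex Casas–Ibarra angles [20]. The $m_{\nu_i}$ are understood as running masses at the production scale.

### A. Chiral description

The condensate breaks $SU(n_f)_L\times SU(n_f)_R$ to $SU(n_f)_V$, which stabilizes the $N_\phi=n_f^2-1$ mesons. The singlet enters the hidden sector only as a quark mass $yS$. At leading order in the chiral expansion [10, 21], therefore,

$$
\mathcal L_\chi=\frac{F^2}{4}{\rm Tr}\,\partial_\mu U\partial^\mu U^\dagger+\frac{F^2B}{2}\,yS\,{\rm Tr}(U+U^\dagger)
=\tfrac12(\partial\phi_a)^2+n_fF^2ByS-ByS\,\phi_a\phi_a+\dots \tag{4}
$$

Here $U=\exp(i\phi_a\lambda_a/F)$, and $F$ and $B$ are low-energy constants. Corrections are of relative order $p^2/(4\pi F)^2$, and we assume $m_\phi,m_S\ll4\pi F$.

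### B. Mass spectrum

The term linear in $S$ gives $\lambda_Sv_S^3=n_fF^2By$. Hence

$$
m_\phi^2=2Byv_S,\qquad m_S^2=3\lambda_Sv_S^2=\frac{3n_f}{2}\frac{F^2m_\phi^2}{v_S^2}. \tag{5}
$$

The $N$ loop is negligible here for $m_Sv_S\gg m_N^2$, which holds below. We can thus use $m_\phi$, $m_S$ and $y_M$ as independent parameters.

### C. Couplings of $S$ to dark matter and to the Higgs field

Equation (4) gives the vertex $-\frac12G\,\delta S\,\phi_a\phi_a$, with

$$
G=\frac{\partial m_\phi^2}{\partial v_S}=\frac{m_\phi^2}{v_S}. \tag{6}
$$

The first equality is the Feynman–Hellmann theorem, so it does not depend on how the strong dynamics is modeled.

The same reasoning fixes the coupling to $H$. In a Higgs background, the sum of the squared heavy masses $M_i^2$ shifts by $2\,{\rm Tr}K\,H^\dagger H$. Inserting this in the one-loop potential $-\sum_iM_i^4[\ln(M_i^2/\mu^2)-3/2]/32\pi^2$ gives $V\supset-\mu_H^2(S)H^\dagger H$, where

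$$
\mu_H^2(S)=-\tfrac12\lambda_{HS}S^2+\frac{{\rm Tr}K\,y_M^2S^2}{8\pi^2}\Big(\ln\frac{y_M^2S^2}{\mu^2}-1\Big).
$$

Since $2\mu_H^2(v_S)=m_h^2$, the $\delta S\,H^\dagger H$ coupling is $\kappa/v_S$, with

$$
\kappa\equiv S\,\frac{\partial\mu_H^2}{\partial S}\bigg|_{v_S}=m_h^2+\frac{m_N^2\,{\rm Tr}K}{4\pi^2}. \tag{7}
$$

Both $\lambda_{HS}$ and $\mu$ have dropped out. Well above the respective thresholds, the partial widths of $S$ are

$$
\Gamma_{\phi\phi}=\frac{N_\phi m_\phi^4}{32\pi v_S^2m_S},\qquad
\Gamma_{NN}=\frac{n_Ny_M^2m_S}{16\pi},\qquad
\Gamma_{HH}=\frac{\kappa^2}{8\pi v_S^2m_S}. \tag{8}
$$

## III. Dark Matter and Freeze-in

We keep the initial condition of Ref. [5]: reheating populates only the SM, and the hidden sector starts in its vacuum. During radiation domination, the Hubble rate is $T^2/M_0$ and the entropy density is $c_*T^3$. For $g_*=106.75$ we have $M_0=7.12\times10^{17}$ GeV and $c_*=46.8$. With $Y$ the total meson yield, $\Omega h^2=0.12$ corresponds to $m_\phi Y=4.37\times10^{-10}$ GeV.

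Let $\sqrt{s_0}=\max(2m_\phi,m_S)$. Except in the last case of Sec. III B, we take $m_N\ll\sqrt{s_0}\ll T_{\rm RH}$, where $T_{\rm RH}$ is the reheating temperature. DM is then produced while $N$ is ultrarelativistic.

### A. Kinetic equations and their solution

**Right-handed neutrinos.** At $T\gg m_N$, the vacuum inverse-decay rate is suppressed by $m_N^2/T^2$. Gauge and top-quark scatterings and medium-induced $1\leftrightarrow2$ processes are not. They give a mode of momentum $p=xT$ a relaxation rate $\gamma(x)TK$, where $\gamma$ depends only on SM couplings [15]. We neglect the running of these couplings during production.

The flavor density matrix of one helicity obeys [14]

$$
\dot\rho=-i\Big[\frac{T^2K}{8p},\rho\Big]-\frac{\gamma T}{2}\{K,\rho-f_F\},\qquad f_F=\frac1{e^x+1}. \tag{9}
$$

For the other helicity, $K\to K^T$. Starting from $\rho=0$, the solution is a function of $K$, so the commutator vanishes. Using $dt=-M_0\,dT/T^3$,

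$$
\rho(x,T)=f_F(x)\Big[1-e^{-\gamma(x)M_0K/T}\Big]. \tag{10}
$$

The leading result will involve only two SM numbers,

$$
r=\frac1{\pi^2}\int_0^\infty dx\,x^2f_F\gamma,\qquad \xi=\frac{1}{\pi^2r}\int_0^\infty dx\,x^{5/2}f_F\gamma. \tag{11}
$$

Here $rT^4\,{\rm Tr}K$ is the total production rate, and $\xi$ is the mean of $\sqrt{p/T}$ in the production spectrum. Besak and Bödeker [15] found

$$
r_{2\to2}=\frac{2.52\,y_t^2+(3g^2+g'^2)\,[\,3.17-\ln(3g^2+g'^2)\,]}{1536\pi}.
$$

This is $0.86\times10^{-3}$ for $(g,g',y_t)=(0.56,0.41,0.55)$, the couplings near $10^{10}$ GeV. Their $1\leftrightarrow2$ contribution is $0.62\times10^{-3}$ at $T=4.1\times10^5$ GeV and falls slowly with $T$. We take $r=1.3\times10^{-3}$, within the range $(0.86\text{–}1.5)\times10^{-3}$.

We estimate $\xi$ from three spectral shapes. The leading-logarithmic spectrum of Ref. [15], proportional to $x/(e^x-1)$, gives $\xi=1.08$. The choices $\gamma\propto1/x$ and $\gamma={\rm const}$ give $1.40$ and $1.71$. Our reference value is $r\xi=1.8\times10^{-3}$. These choices affect only the numerical evaluations, since the derivation holds for any $\gamma(x)$.

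**Collision term.** Massless $N$ annihilate through $S$ only if their helicities are equal. For each of the two helicity configurations and each meson species, $|\mathcal M|^2=y_M^2G^2s/|D|^2$, with $D=s-m_S^2+im_S\Gamma_S$.

The vertex is proportional to $\delta_{ij}$, so the flavor sum is $\sum_{ij}(\rho_1)_{ij}(\rho_2)_{ij}={\rm Tr}\,\rho_1\rho_2^T$. The two helicities cancel the factor $1/2$ for identical initial particles. The two mesons per event cancel the factor $1/2$ for identical final particles. Including the two-body phase space, we obtain

$$
R(s)=\frac{N_\phi y_M^2G^2}{8\pi}\,\frac{s\sqrt{1-4m_\phi^2/s}}{|D|^2}. \tag{12}
$$

With $s=2p_1p_2(1-\cos\theta)$, the initial phase space is $dp_1dp_2\,ds/64\pi^4$. The yield is therefore

$$
Y_{NN}=\frac{M_0}{64\pi^4c_*}\int_0^\infty\frac{dT}{T^4}\int dx_1dx_2\;{\rm Tr}\,\rho_1\rho_2^T\int_0^{4x_1x_2T^2}\!ds\,R(s). \tag{13}
$$

Suppose the statistical factor ${\rm Tr}\,\rho_1\rho_2^T$ is replaced by $T^{-\nu}g_1(x_1)g_2(x_2)$. We integrate first over $T>\sqrt{s/4x_1x_2}$. The remaining integrals factorize:

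$$
Y=\frac{M_0}{64\pi^4c_*}\,\frac{2^{3+\nu}}{3+\nu}\,\prod_{i=1}^2\Big[\int dx\,x^{\frac{3+\nu}2}g_i(x)\Big]\int ds\,s^{-\frac{3+\nu}2}R(s). \tag{14}
$$

Before $N$ equilibrates, Eq. (10) reduces to $\rho^{(0)}=f_F\gamma M_0K/T$. This is the case $\nu=2$ of Eq. (14). With Eqs. (3) and (11), it gives

$$
Y_\infty=\frac25\,E_0\,m_N^2\int ds\,s^{-5/2}R(s),\qquad E_0\equiv\frac{(r\xi)^2M_0^3\,\bar m^2}{c_*v_h^4}. \tag{15}
$$

For $\bar m=0.05$ eV and the reference $r\xi$, we have $E_0=1.70\times10^{16}$ GeV.

**Error bound.** We now bound the effect of replacing $\rho$ by $\rho^{(0)}$. Let $k$ be the largest eigenvalue of $K$, and let $u=k\gamma M_0/T$. Applying $te^{-t/2}\le1-e^{-t}\le t$ to each eigenvalue gives the matrix inequalities

$$
e^{-u/2}\rho^{(0)}\le\rho\le\rho^{(0)}.
$$

The trace of a product of two positive semidefinite matrices is non-negative, and transposition preserves positivity. Hence

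$$
e^{-(u_1+u_2)/2}\,{\rm Tr}\,\rho_1^{(0)}\rho_2^{(0)T}\le{\rm Tr}\,\rho_1\rho_2^T\le{\rm Tr}\,\rho_1^{(0)}\rho_2^{(0)T}. \tag{16}
$$

Regard the normalized integrand of $Y_\infty$ as a probability measure. Jensen's inequality gives $\langle e^{-(u_1+u_2)/2}\rangle\ge e^{-\langle u_1\rangle}$. The mean $\langle u_1\rangle$ is a ratio of the cases $\nu=3$ and $\nu=2$ of Eq. (14). Since $R$ is supported at $s\ge s_0$ (in the narrow-width limit, if $S$ is on shell),

$$
\langle u_1\rangle\le\delta\equiv\frac{5kM_0}{3\sqrt{s_0}}\;\frac{\int dx\,x^3f_F\gamma^2\,\int dx\,x^3f_F\gamma}{(\pi^2r\xi)^2}. \tag{17}
$$

For every $y_\nu$, therefore,

$$
e^{-\delta}\,Y_\infty\le Y_{NN}\le Y_\infty. \tag{18}
$$

The reference shape $\gamma=12r/x$ gives $\delta=0.029\,kM_0/\sqrt{s_0}$. For real Casas–Ibarra angles and a largest light mass of 0.05 eV, this is $\delta=34\,m_N/\sqrt{s_0}$. Complex angles increase $k$. They raise the mass at which $Y_\infty$ is reached but leave its value unchanged.

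**Direct production.** The process $LH\to N\phi\phi$ is of lower order in $y_\nu$, so it must be compared with Eq. (15). Let $q^2$ be the invariant mass squared of the meson pair. For $LH\to NS^*$, the angle-averaged squared amplitude is $2y_M^2\,{\rm Tr}K\,(1-q^2/s)$, summed over flavor, isospin and CP conjugates. Factorizing the three-body phase space gives

$$
R_{LH}(s)=\frac{{\rm Tr}K}{8\pi^2}\int_0^s\frac{dq^2}{q^2}\Big(1-\frac{q^2}s\Big)^2R(q^2).
$$

We use Eq. (14) with $\nu=0$, where the Fermi and Bose moments are $1.153$ and $1.783$. With $\int_{q^2}^\infty ds\,s^{-3/2}(1-q^2/s)^2=16/(15\sqrt{q^2})$, we find

$$
\frac{Y_{LH}}{Y_\infty}=\frac{2.06}{18\pi^6(r\xi)^2}\,\frac{{\rm Tr}K}{{\rm Tr}KK^T}\,\frac{\bar s}{M_0^2},\qquad \bar s=\frac{\int ds\,s^{-3/2}R}{\int ds\,s^{-5/2}R}. \tag{19}
$$

Here $\bar s\le8m_\phi^2$ for off-shell $S$, and $\bar s=m_S^2$ for on-shell $S$. For $m_N=10^7$ GeV and real angles, the ratio is at most about $s_0/(10^{13}\,{\rm GeV})^2$. It is negligible below.

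### B. Results

The numerical examples use $N_\phi=8$, $n_N=2$, $m_N=10^7$ GeV, normal ordering and real angles, unless stated otherwise. All are direct evaluations of the closed formulas.

**Heavy dark matter, $2m_N<m_S<2m_\phi$.** Define $t=4m_\phi^2/s$, $z=m_S^2/4m_\phi^2$ and $w=\sqrt{1-z}$. Differentiating the elementary integral

$$
\int_0^1dt\,\frac{\sqrt{t(1-t)}}{1-zt}=\frac{\pi}{2(1+w)^2}
$$

with respect to $z$, and using Eq. (6), we obtain

$$
\int ds\,s^{-5/2}R=\frac{N_\phi y_M^2}{256\pi v_S^2m_\phi}\int_0^1dt\,\frac{t^{3/2}\sqrt{1-t}}{(1-zt)^2}=\frac{N_\phi y_M^2\,\mathcal F}{4096\,v_S^2m_\phi},\qquad \mathcal F=\frac{8}{w(1+w)^3}. \tag{20}
$$

The factor $1/m_\phi$ cancels in the energy density. The factor $m_N^2$ in Eq. (15) combines with $1/v_S^2$ into $y_M^2$. This gives our main result,

$$
\boxed{\;m_\phi Y_\infty=\frac{N_\phi\,(r\xi)^2M_0^3}{10240\,c_*v_h^4}\;\mathcal F\;y_M^4\sum_im_{\nu_i}^2\;} \tag{21}
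$$

or, numerically,

$$
\Omega h^2=0.12\;\mathcal F\;\frac{N_\phi}{8}\Big(\frac{r\xi}{1.8\times10^{-3}}\Big)^2\Big(\frac{\bar m}{0.05\ {\rm eV}}\Big)^2\Big(\frac{y_M}{2.4\times10^{-6}}\Big)^4. \tag{22}
$$

For the ordering $m_S<m_\phi$ of Ref. [5], $1\le\mathcal F\le1.43$. At fixed $N_\phi$, the entire dependence on the hidden sector thus moves the required $y_M$ by less than 10%. By Eq. (18), partial equilibration raises it by at most a factor $e^{\delta/4}$, which is about 4% at $m_\phi=100\,m_N$. The ranges quoted for $r$ and $\xi$ give $y_M=(2.0\text{–}3.3)\times10^{-6}$ at $\mathcal F=1$. The abundance therefore determines the singlet VEV, $v_S\simeq4\times10^5\,m_N$.

The quantity $\sum m_{\nu_i}^2$ appears because the chain from two SM leptons to $S$ violates lepton number by two units. Its flavor structure is $y_\nu y_\nu^T$, the same as that of the light mass matrix.

The independence of $m_\phi$ also holds for non-degenerate $N_i$ that oscillate rapidly during production. Then $\rho$ is diagonal in the mass basis. The same steps give Eq. (21) with $y_M^4\bar m^2\to\sum_iy_{M,i}^4\tilde m_i^2$, where $\tilde m_i=K_{ii}v_h^2/2M_i$.

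**The earlier benchmark.** Reference [5] obtains $\Omega h^2\simeq0.12$ for $n_N=3$, $K=8.26\times10^{-8}\,\mathbb 1$ and

$$
m_N=5\times10^7\ {\rm GeV},\quad y_M=7\times10^{-4},\quad m_\phi=3.44\times10^9\ {\rm GeV},\quad m_S=2.07\times10^9\ {\rm GeV}. \tag{23}
$$

At this point Eq. (22) gives $2.5\times10^{10}$ times the observed abundance, with $\delta=0.25$. The reaction $NN\leftrightarrow S$ is not slow at such a large $y_M$, so only the order of magnitude is meaningful.

To locate the difference, we rederive the published value from its own inputs. Inverse decays alone give $Y_N/Y_N^{\rm eq}=a/T^3$, where $a=\Gamma_NM_0m_N/6$ and $\Gamma_N=0.164$ GeV. The averaged cross section of Ref. [5] is

$$
\langle\sigma v\rangle=\frac{3G_{\rm NJL}^2y_M^2}{8\pi(4m_\phi^2-m_S^2)^2}\Big[\frac{K_1(m_\phi/T)}{K_2(m_\phi/T)}\Big]^2,\qquad |G_{\rm NJL}|=4.16\times10^5\ {\rm GeV},
$$

where $K_{1,2}$ are Bessel functions. Integrating the source term $8\langle\sigma v\rangle(n_\phi^{\rm eq})^2a^2/T^6$ gives

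$$
m_\phi Y=\frac{3G_{\rm NJL}^2y_M^2M_0a^2}{4\pi^5c_*m_\phi^4(4m_\phi^2-m_S^2)^2}\int_0^\infty d\zeta\,\zeta^8K_1(\zeta)^2=4.3\times10^{-10}\ {\rm GeV}, \tag{24}
$$

where the integral equals $37.4$. This reproduces $\Omega h^2\simeq0.12$. The discrepancy therefore lies in two inputs:

1. Equation (6) requires $G=1.66\times10^8$ GeV, about 400 times $|G_{\rm NJL}|$. The NJL vertex was computed at fixed mean field, which omits the response of the condensate to $S$. Chiral corrections cannot account for the gap, since Eq. (5) gives $m_\phi/4\pi F\simeq0.01$. This changes the abundance by a factor $1.6\times10^5$.
2. The remaining factor, $1.5\times10^5$, comes mainly from the $N$ population. At $T\sim m_\phi\simeq70\,m_N$, inverse decays are a very small part of the production rate.

**Heavy singlet, $m_S\gg m_\phi,m_N$.** Now $S$ is produced on shell. The replacement $|D|^{-2}\to\pi\,\delta(s-m_S^2)/m_S\Gamma_S$ gives

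$$
R=4\pi y_M^2m_S^2\,\frac{\Gamma_{\phi\phi}}{\Gamma_S}\,\delta(s-m_S^2),\qquad
Y_\infty=\frac{8\pi}5\,E_0\,\frac{y_M^2m_N^2}{m_S^3}\,\frac{\Gamma_{\phi\phi}}{\Gamma_S}. \tag{25}
$$

For $\Gamma_{\phi\phi}\ll\Gamma_{NN}$, Eq. (8) gives the branching ratio $N_\phi m_\phi^4/(2n_Nm_N^2m_S^2)$. The mass $m_N$ cancels again:

$$
m_\phi Y_\infty=\frac{4\pi N_\phi}{5n_N}\,E_0\,y_M^2\Big(\frac{m_\phi}{m_S}\Big)^5. \tag{26}
$$

The observed abundance requires $m_\phi/m_S=1.9\times10^{-4}\,(10^{-4}/y_M)^{2/5}$.

**Light singlet, $m_h,m_\phi\ll m_S\ll m_N$.** In this case $S$ cannot decay to $N$. It is long-lived, because the neutrino option keeps $\kappa$ near the electroweak scale. Corrections to $\Gamma_{HH}$ are of order $m_S^2/m_N^2$, and $S\to LHLH$ is suppressed by $(m_S/m_N)^6$. For $m_\phi^2\ll\kappa$, the branching ratio to DM is $N_\phi m_\phi^4/4\kappa^2$.

If $S$ dominates the energy density before it decays, the result is independent of its earlier abundance, as in moduli decay [22]. We use the standard entropy increase for such a decay [23],

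$$
1.83\,g_*^{1/4}\,\frac{m_SY_S}{\sqrt{\Gamma_SM_{\rm Pl}}},\qquad M_{\rm Pl}=1.22\times10^{19}\ {\rm GeV}.
$$

The number of decayed singlets per unit of final entropy is then

$$
Y_S^{\rm eff}=\frac{\sqrt{\Gamma_{HH}M_{\rm Pl}}}{1.83\,g_*^{1/4}m_S}. \tag{27}
$$

Multiplying by $m_\phi$ and by twice the branching ratio gives

$$
m_\phi Y=\frac{N_\phi\,m_\phi^5}{3.66\,g_*^{1/4}\,\kappa\,v_S}\Big(\frac{M_{\rm Pl}}{8\pi m_S^3}\Big)^{1/2}. \tag{28}
$$

Take $y_M=0.03$ and $m_S=2\times10^6$ GeV. Then $\kappa=6.5\times10^4\ {\rm GeV}^2$ and $\Gamma_{HH}=7.5\times10^{-16}$ GeV. The decay occurs at $T\simeq20$ GeV, where $g_*\simeq86$, and $Y_S^{\rm eff}=8.6\times10^{-6}$. The observed abundance is obtained for $m_\phi\simeq9$ GeV.

Singlet domination holds here with a wide margin. The rate of $NN\to SS$, of order $10^{-3}y_M^4T$, exceeds the Hubble rate at $T=m_N$ by a factor of about 60. The singlet therefore decouples with a nearly thermal yield, $Y_S\sim2\times10^{-3}\gg Y_S^{\rm eff}$. The mesons become non-relativistic at $T\sim0.2$ MeV and are cold DM. Any earlier baryon asymmetry is diluted by a factor of a few hundred.

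The table lists one point with $\Omega h^2\simeq0.12$ for each ordering. Dimensionful entries are in GeV. Only the column for $y$ needs a hadronic input, for which we use the QCD-like value $B\simeq25F$. Small values of $y$ are protected by chiral symmetry.

| Case | $m_\phi$ | $m_S$ | $y_M$ | $\lambda_S$ | $F$ | $y$ |
|---|---|---|---|---|---|---|
| Heavy DM | $10^{10}$ | $10^9$ | $2.4\times10^{-6}$ | $2\times10^{-8}$ | $2\times10^{11}$ | $2\times10^{-6}$ |
| Heavy singlet | $3.8\times10^5$ | $2\times10^9$ | $10^{-4}$ | $1.3\times10^{-4}$ | $2.5\times10^{14}$ | $10^{-16}$ |
| Light singlet | $9$ | $2\times10^6$ | $0.03$ | $1.2\times10^{-5}$ | $3.5\times10^{13}$ | $10^{-22}$ |

### C. Range of validity

The bound (18) is exact within the kinetic equation (9) and the collision term (13). The following are order-of-magnitude estimates of what these equations omit.

*Mass and splitting of $N$.* Mass corrections are of order $m_N^2/T^2$, enhanced at most by $k^2/{\rm Tr}KK^T$. Like $\delta^2$, they are of second order in $1/\sqrt{s_0}$. A splitting produces an oscillation phase $m_N\Delta m_NM_0/(3xT^3)$. For the splitting required by leptogenesis, this is below $10^{-3}$ at $T\gtrsim10^9$ GeV.

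*Real singlets.* Their population is controlled by $\epsilon=\Gamma_{NN}M_0/m_S^2$, and their effect on $\rho$ by $\epsilon\rho$. On the solution (22), $\epsilon=1.6\times10^5\ {\rm GeV}/m_S<10^{-2}$. The amplitude for $SS\to\phi\phi$ is of order $m_\phi^2/v_S^2$, so its relative contribution is at most of order $(\epsilon m_S/m_N)^2\sim3\times10^{-4}$. At the second point of the table, $\epsilon\rho$ is a few percent. In both cases $S$ decays long before it could dominate.

*High energies.* Above $\Lambda=4\pi F$, the final state is a hidden quark pair, which hadronizes into a total rest mass of at most $\sqrt s$. Thus $m_\phi R\lesssim n_cn_fy_M^2y^2\sqrt s/4\pi$. In Eq. (15) this is a relative correction of order $m_\phi^4/(B\Lambda)^2$, hidden baryons included.

*Rescattering.* For heavy DM at the observed abundance, even $\sigma v=4\pi/m_\phi^2$ gives only about $2\times10^{11}\,{\rm GeV}^2/m_\phi^2$ collisions per Hubble time. The meson number is therefore conserved after production.

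*Gravity.* Graviton exchange [24] is an independent source, which is small for $m_\phi T_{\rm RH}^3\lesssim10^{48}\ {\rm GeV}^4$. Together with $\delta\ll1$, this leaves $10^9\lesssim m_\phi/{\rm GeV}\lesssim10^{11}$ for Eq. (22) at $m_N=10^7$ GeV. A hidden sector that starts in its vacuum also requires an inflationary Hubble rate below $m_\phi$. Each point in the table admits a reheating temperature that meets these conditions.

## IV. Summary and Conclusions

We have solved the production of hidden-meson DM from the SM bath in the scale-invariant neutrino option. Chiral symmetry fixes the DM–singlet coupling, so no model of the strong dynamics is needed. The flavored kinetic equation for $N$ can be integrated exactly, and the leading DM yield factorizes into a SM constant, a seesaw invariant and one elementary integral.

For heavy DM the abundance is proportional to $y_M^4\sum_im_{\nu_i}^2$, with the equilibration error bounded by Eq. (18). The three-parameter scan of Ref. [5] is replaced by the single condition $y_M\simeq(2\text{–}3)\times10^{-6}$. The mechanism proposed there works, but at a coupling about 300 times smaller than its benchmark. The two other orderings give viable points at $m_\phi\simeq4\times10^5$ GeV and $m_\phi\simeq9$ GeV.

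The main uncertainty in Eq. (22) is the SM constant $r\xi$. We estimated it from published rates, and a numerical integration of the spectrum of Ref. [15] would fix it. We have not treated the crossover $\sqrt{s_0}\sim m_N$ or a hidden sector that is thermalized at reheating. For the light singlet, leptogenesis should be re-examined with the entropy release included.
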